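\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\wdt}{\widetilde}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Stability of Regime-Switching Diffusion Systems in the First Approximation: A Classification Including the Critical Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when the stability in probability of an equilibrium of a regime-switching diffusion is decided by its linearization. The regimes form a countable set, the switching rates depend on the continuous component, and the nonlinear terms are $O(|x|^{1+\theta})$. The switching chain at the equilibrium is strongly ergodic. No ellipticity, bracket or irreducibility condition is imposed on the coefficient matrices. Let $\lambda$ be the top Lyapunov exponent of the linearization. Outside an explicit exceptional class of linear systems, the equilibrium is stable if and only if $\lambda<0$. In particular, the critical case $\lambda=0$ is then unstable whatever the nonlinear terms are. A single hyperbolic regime rules out the exceptional class. Conversely, every exceptional system can be made stable, and also unstable, by terms of arbitrarily high order.
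\end{abstract}

\section{Introduction}\label{sec:int}

Many systems in control, communication and population biology evolve continuously while their mode of operation changes at random times. A regime-switching diffusion describes such a system by a pair $(X(t),\alpha(t))$, in which the discrete component $\alpha(t)$ selects the coefficients of the diffusion $X(t)$. A basic question is whether an equilibrium shared by all regimes is stable. In a population model, this asks whether a rare species or infection can invade.

Sufficient conditions were given in \cite{KZY} for finitely many regimes, and in \cite{SX,NY} for countably many. Nguyen and Yin \cite{NY} linearize the coefficients at the origin, freeze the switching rates there, and test two averages of extreme eigenvalues. They point out that a gap remains between the two tests. They propose Lyapunov exponents as the way to close it, and leave necessary conditions for stability open.

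Behind this is Lyapunov's problem of stability in the first approximation: which linear systems determine the stability of all their higher-order perturbations? For an ordinary differential equation they are the systems with top exponent $\lambda\neq0$. If $\lambda=0$, the nonlinear terms can produce either behavior.

For stochastic systems the known answers are partial. The stable case goes back to Khasminskii \cite{Kh}. Baxendale \cite{Bax} treats diffusions for all signs of $\lambda$, including null recurrence at $\lambda=0$, under nondegeneracy hypotheses on the linearized motion. For finitely many switched vector fields, Bena\"{\i}m and Strickler \cite{BS} treat the cases where the growth rates of the angular process are all negative or all positive. Strickler \cite{St} allows both signs when there is an invariant face. At $\lambda=0$, Nguyen and Strickler \cite{NS} prove extinction in time average for population models with a comparison structure, and Gharaei and Homburg \cite{GH} study random interval maps. We know of no earlier result on the critical case for a general, possibly reducible, linearization.

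We solve the problem with no hypothesis on the matrices other than boundedness. Call a linear system with $\lambda=0$ \emph{exceptional} if, modulo its largest exponentially stable invariant subspace, it has a nonzero invariant subspace on which it moves by isometries. Theorem \ref{thm:main} states that the linearization decides stability if and only if it is not exceptional, and that stability is then equivalent to $\lambda<0$. Every critical ordinary differential equation is exceptional. In contrast, a switching system with even one hyperbolic regime never is.

Two difficulties arise. When $\lambda=0$ there is no exponential growth to absorb errors, and the system may have several critical blocks coupled to each other and to stable blocks. We attach to each irreducible block a harmonic version of $\log|x|$, as in Benoist and Quint \cite{BQ1}, and take a maximum of slightly different multiples of these functions. This is a scale-dependent form of the classical rescaling of a triangular matrix, and it makes the linear couplings as small as the nonlinear terms. For the converse, the linear system may have unbounded fluctuations, which no high-order damping acting in the usual way can control. We use the isometric directions as a memory that allows the other blocks to be removed one by one.

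Section \ref{sec:for} contains the formulation and the lemmas. Section \ref{sec:sta} states the classification and proves the stability and instability parts. Section \ref{sec:exc} treats exceptional systems. Examples and remarks follow in Sections \ref{sec:exa} and \ref{sec:rem}, and the lemmas are proved in the appendix.

\section{Formulation and Auxiliary Results}\label{sec:for}

Let $\M$ be a finite or countable set containing $1$, and let $W_k$ be independent real Brownian motions. Consider the process $(X(t),\alpha(t))\in\R^n\times\M$ given by
\begin{equation}\label{eq:nl}
\begin{aligned}
&dX=b(X,\alpha)\,dt+\sum_k\sigma_k(X,\alpha)\,dW_k,\\
&\PP\{\alpha(t+\Delta)=j\mid\alpha(t)=i,\ X(s),\alpha(s),\,s\le t\}=q_{ij}(X(t))\Delta+o(\Delta),\quad j\ne i.
\end{aligned}
\end{equation}
We compare it with the linear system
\begin{equation}\label{eq:lin}
dY=B_{\hat\alpha}Y\,dt+\sum_{k=1}^dD_{k,\hat\alpha}Y\,dW_k,
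\end{equation}
where $\hat\alpha$ is a Markov chain with generator $Q=(q_{ij})$, independent of the $W_k$. The cases $d=0$ and $\M=\{1\}$ are allowed. As in \cite[Section 4]{NY}, we assume the following throughout.

\begin{asp}\label{asp}
The matrices $B_i,D_{k,i}$ are bounded uniformly in $i$. The generator $Q$ is bounded, irreducible and strongly ergodic, that is, $\sup_i\sum_j|p_{ij}(t)-\nu_j|\to0$ as $t\to\infty$, where $\nu$ is the invariant law.
\end{asp}

\begin{defn}
Let $\theta>0$. System \eqref{eq:nl} is a \emph{$\theta$-perturbation} of \eqref{eq:lin} if the following hold. Each $b(\cdot,i)$ and $\sigma_k(\cdot,i)$ is locally Lipschitz with linear growth. The $q_{ij}(\cdot)$ are continuous, and the total jump rate is bounded. For some $K_0$, all $i$ and all $|x|\le1$,
\[
|b(x,i)-B_ix|+\sum_k|\sigma_k(x,i)-D_{k,i}x|\le K_0|x|^{1+\theta},\qquad
\sum_{j\ne i}|q_{ij}(x)-q_{ij}|\le K_0|x|^\theta .
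\]
System \eqref{eq:nl} may involve finitely many further Brownian motions, for which $D_{k,i}=0$.
\end{defn}

Such a system has a unique solution, which is strong Markov \cite{NY0}. It is \emph{stable in probability} if $\lim_{x\to0}\sup_i\PP_{x,i}\{\sup_t|X(t)|\ge\eps\}=0$ for every $\eps>0$, and \emph{unstable} otherwise. It is \emph{asymptotically stable in probability} if in addition $\lim_{x\to0}\inf_i\PP_{x,i}\{X(t)\to0\}=1$.

Let $A_i=B_i-\frac12\sum_kD_{k,i}^2$ be the Stratonovich drift, and let $\Phi(t)$ be the fundamental matrix of \eqref{eq:lin}. A subspace is \emph{invariant} if all $A_i$ and $D_{k,i}$ preserve it. A quotient $U$ of two invariant subspaces is a \emph{subquotient}. It carries an induced flow $\Phi_U$ with nonrandom top exponent
\[
\lambda(U)=\lim_{t\to\infty}t^{-1}\log\|\Phi_U(t)\|,\qquad\lambda(\{0\})=-\infty .
\]
Put $\lambda=\lambda(\R^n)$, and let $L$ be the largest invariant subspace with $\lambda(L)<\lambda$. Thus $L\neq\R^n$.

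\begin{defn}
A nonzero subquotient is \emph{neutral} if it has an inner product for which all the maps induced by the $A_i$ and $D_{k,i}$ are skew-symmetric. System \eqref{eq:lin} is \emph{exceptional} if $\lambda=0$ and $E/L$ is neutral for some invariant subspace $E\supset L$.
\end{defn}

Below, $C$ and $c$ are positive constants that may change from line to line and do not depend on the initial point or regime. We write $\lesssim$ for inequality up to such a constant.

We divide time into cycles. Take an independent Poisson clock of rate one, and let $\tau_0<\tau_1<\cdots$ be its rings at which $\hat\alpha=1$. Set
\[
g_0=\Phi(\tau_0),\qquad g_m=\Phi(\tau_m)\Phi(\tau_{m-1})^{-1},\qquad G_m=g_m\cdots g_1 .
\]
The $g_m$, $m\ge1$, are i.i.d.\ with a law $\mu$. Let $\Gamma\subset GL(n)$ be the closed semigroup generated by the support of $\mu$. The top exponent of $G_m$ on $U$ is $\bar\lambda(U)=\lambda(U)\E_1\tau_0$. We use the same symbol for a matrix and for the maps it induces on subquotients.

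By strong ergodicity, $\tau_0$ has exponential tails uniformly in $i$. Given the chain and the clock, $\sup_{t\le T}\|\Phi(t)^{\pm1}\|$ has second moment at most $Ce^{CT}$. Jensen's inequality therefore gives $p_0\in(0,1]$ with
\begin{equation}\label{eq:mom}
\sup_i\E_i\big[e^{p_0\tau_0}+\Upsilon^{p_0}\big]<\infty,\qquad
\Upsilon:=\sup_{t\le\tau_0}\big(\|\Phi(t)\|+\|\Phi(t)^{-1}\|\big).
\end{equation}

We use three published results. They concern products $G_m$ of i.i.d.\ elements of $GL(U)$ with $\E\|g_1^{\pm1}\|^p<\infty$ for some $p>0$, and the closed semigroup $\Gamma$ generated by the support. Recall that $\Gamma$ is \emph{strongly irreducible} if it preserves no finite union of proper nonzero subspaces.
\begin{itemize}
\item[(R1)] \cite{FK,He} If $F\subset U$ is invariant, the top exponent on $U$ is the larger of those on $F$ and $U/F$. For $v\neq0$, $m^{-1}\log|G_mv|$ converges a.s.\ to the top exponent on the invariant subspace generated by $v$.
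\item[(R2)] \cite{Gu}, \cite{BQ2} Suppose $\Gamma$ is strongly irreducible and the closure of $\R\Gamma$ contains an operator of rank one. Then the stationary measure $\varpi$ on the projective space satisfies $\sup_{f\in U^*,\|f\|=1}\int(|u|/|f(u)|)^t\,d\varpi(u)<\infty$ for some $t>0$.
\item[(R3)] \cite[Theorem 1.1]{BQ1} Suppose $\Gamma$ is strongly irreducible with unbounded image in $PGL(U)$. Then $(\log\|G_m\|-m\bar\lambda(U))/\sqrt m$ converges in law to a centered normal variable of positive variance.
\end{itemize}

The next four lemmas are proved in the appendix.

\begin{lm}\label{lm:sg}
The semigroup $\Gamma$ is connected and contains the identity. Its invariant subspaces are the invariant subspaces defined above. A nonzero subquotient is neutral if and only if $\Gamma$ preserves an inner product on it. Every irreducible continuous representation of $\Gamma$ is strongly irreducible.
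\end{lm}

\begin{lm}\label{lm:h}
Let $U$ be an irreducible subquotient.
\begin{itemize}
\item[(a)] There is $h:U\setminus\{0\}\to\R$, H\"older continuous on the unit sphere, with $h(su)=h(u)+\log|s|$ for $s\ne0$ and $\E h(g_1u)=h(u)+\bar\lambda(U)$.
\item[(b)] If $\lambda(U)=0$, then $m^{-1/2}\log\|G_m|_U\|$ converges in law to $N(0,s_U^2)$ for some $s_U\ge0$, and $s_U=0$ if and only if $U$ is neutral.
\end{itemize}
\end{lm}

\begin{lm}\label{lm:f}
Suppose $\lambda\ge0$ and \eqref{eq:lin} is not exceptional. For every $q\in(0,p_0]$ there are $\varrho>1$ and a function $f$ on $\R^n/L$ such that
\[
|u|^q\le f(u)\le C|u|^q,\qquad|f(u)-f(u')|\le C|u-u'|^q,\qquad\E f(g_1u)\ge\varrho f(u).
\]
\end{lm}

\begin{lm}\label{lm:cpl}
Consider a $\theta$-perturbation with $\theta\le1$, and let $0<\kappa\le\theta/16$. For small $x\ne0$ and every $i$, the process started at $(x,i)$ can be coupled with $(\Phi,\hat\alpha)$ so that, with probability at least $1-|x|^c$,
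\begin{equation}\label{eq:suc}
\alpha=\hat\alpha\text{ on }[0,\tau_0],\qquad\Upsilon\le|x|^{-\kappa},\qquad\sup_{t\le\tau_0}|X(t)-\Phi(t)x|\le|x|^{1+\theta/2}.
\end{equation}
\end{lm}

We call \eqref{eq:suc} a \emph{success}. On a success, $|X|\le|x|^{1/2}$ during the whole cycle. Repeat the coupling on each cycle. Put $\xi_m=X(\tau_m)$ as long as all cycles have succeeded, and $\xi_m=\dagger$ afterwards. Then $(\xi_m)_{m\ge0}$ is a Markov chain, and we write $\E^x$ and $\PP^x$ when $\xi_0=x$. All functions are given the value $0$ at $\dagger$.

\section{Conditions for Stability and Instability}\label{sec:sta}

\begin{thm}\label{thm:main}
Let Assumption \ref{asp} hold, and let $\theta>0$.
\begin{itemize}
\item[(i)] If $\lambda<0$, every $\theta$-perturbation is asymptotically stable in probability. Moreover, $\inf_i\PP_{x,i}\{\limsup_{t\to\infty}t^{-1}\log|X(t)|<0\}\to1$ as $x\to0$.
\item[(ii)] If $\lambda\ge0$ and \eqref{eq:lin} is not exceptional, every $\theta$-perturbation is unstable. More precisely, for each of them there are $C,c>0$ such that for all $v\notin L$, $i\in\M$ and $\eps\in(0,1)$,
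\[
\liminf_{\delta\downarrow0}\PP_{\delta v,i}\Big\{\sup_{t\ge0}|X(t)|\ge\eps\Big\}\ge1-C\eps^c .
\]
\item[(iii)] If \eqref{eq:lin} is exceptional, one of its $\theta$-perturbations is stable in probability and another is unstable.
\end{itemize}
\end{thm}

\begin{rem}
Part (i) is of a familiar kind \cite{Kh,BS} and is included to complete the statement. The main content is (ii) at $\lambda=0$, together with (iii). Note that $\theta$ may be arbitrarily small in (ii) and arbitrarily large in (iii).
\end{rem}

\begin{cor}\label{cor}
Suppose one of the following holds.
\begin{itemize}
\item[(a)] Some real linear combination of the $A_i$ and $D_{k,i}$, for instance a single $A_i$, has no eigenvalue on the imaginary axis.
\item[(b)] These matrices have no proper nonzero invariant subspace, and no inner product makes all of them skew-symmetric.
\end{itemize}
Then, for every $\theta$-perturbation, stability in probability, asymptotic stability in probability and $\lambda<0$ are equivalent.
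\end{cor}

Indeed, skew-symmetric maps have imaginary spectrum, so either hypothesis excludes neutral subquotients.

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
We may assume $\theta\le1$. The proof has four steps.

\medskip\noindent{\bf Step 1: Decoupling the blocks.}
Choose invariant subspaces $\{0\}=V_0\subset\dots\subset V_\ell=\R^n$, with $L$ among them, such that each $U_j=V_j/V_{j-1}$ is irreducible. Identify $U_j$ with $V_j\cap V_{j-1}^\perp$, and let $x_j$ be the orthogonal projection of $x$ on it. If $g\in\Gamma$ has diagonal blocks $g^{(j)}$, then $(gx)_j-g^{(j)}x_j$ depends only on the $x_l$ with $l>j$. Write $\bar\lambda_j=\bar\lambda(U_j)$ and $\bar\lambda=\bar\lambda(\R^n)$. By (R1), $\bar\lambda=\max_j\bar\lambda_j$.

Let $h_j$ be given by Lemma \ref{lm:h}, with a common H\"older exponent $t\le1/2$. Fix a small $\eta>0$, to be restricted further in Steps 3 and 4, and set
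\[
w_j=1-j\eta,\qquad a_j(x)=\exp\{w_jh_j(x_j)\},\qquad N(x)=\max_ja_j(x),
\]
with $a_j(x)=0$ if $x_j=0$. We require $1/w_\ell+\eta\le1+\theta/4$. Then $a_j(x)$ is comparable to $|x_j|^{w_j}$, and $|x|\lesssim N(x)\lesssim|x|^{1/2}$ for small $x$. Put $\gamma=t\eta/2$, and use Lemma \ref{lm:cpl} with $\kappa=\gamma/30$.

Let $\xi_0=x$ be small and write $N=N(x)$. Define
\[
\zeta_j=\exp\{w_j[h_j(g_1^{(j)}x_j)-h_j(x_j)]\},
\]
where $x_j$ is replaced by a fixed unit vector if it vanishes. Then $\E\log\zeta_j=w_j\bar\lambda_j$. By \eqref{eq:mom}, $|\log\zeta_j|$ has an exponential moment bounded uniformly in $x$. We claim that on a success
\begin{equation}\label{eq:key}
N^{3\kappa}\le\zeta_j\le N^{-3\kappa},\qquad|a_j(\xi_1)-\zeta_ja_j(x)|\le N^{1+\gamma}\qquad\text{for all }j.
\end{equation}

The first bound follows from $\Upsilon\le|x|^{-\kappa}\lesssim N^{-2\kappa}$. For the second, if $l>j$ then $|x_l|\lesssim N^{1/w_l}\le N^{1/w_j+\eta}$. Also $|x|^{1+\theta/2}\lesssim N^{1/w_j+\eta}$. Hence
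\[
|(\xi_1)_j-g_1^{(j)}x_j|\lesssim N^{1/w_j+\eta-2\kappa},\qquad|(\xi_1)_j|+|g_1^{(j)}x_j|\lesssim N^{1/w_j-2\kappa}.
\]
As a function on $U_j$, $a_j$ is homogeneous of degree $w_j\ge t$ and $t$-H\"older on the sphere. Thus $|a_j(u)-a_j(u')|\lesssim|u-u'|^t(|u|+|u'|)^{w_j-t}$. This bounds the difference in \eqref{eq:key} by $CN^{1+t\eta-2\kappa}\le N^{1+\gamma}$.

\medskip\noindent{\bf Step 2: Stability.}
Let $\lambda<0$, so that every $\bar\lambda_j<0$. Taylor's formula gives a small $p>0$ such that $\E\zeta_j^p\le1-c$ for all $j$ and $x$. Put $\Psi=\sum_ja_j^p$. By \eqref{eq:key}, there is $\varrho<1$ with $\E^x\Psi(\xi_1)\le\varrho\Psi(x)$ for small $x$. For $p$ small we also have $\PP^x\{\xi_1=\dagger\}\lesssim\Psi(x)$.

Fix a small $\eps$, and let $T$ be the first $m$ with $\xi_m=\dagger$ or $|\xi_m|\ge\eps$. Then $\E^x[\Psi(\xi_m);m\le T]\le\varrho^m\Psi(x)$. Summing over $m$ gives $\PP^x\{T<\infty\}\le C_\eps\Psi(x)$. By the Borel--Cantelli lemma, $\xi_m\to0$ exponentially fast a.s.\ on $\{T=\infty\}$. On that event $|X|\le|\xi_m|^{1/2}$ on $[\tau_m,\tau_{m+1}]$, and $\tau_m/m\to\E_1\tau_0$. Lemma \ref{lm:cpl} handles the initial cycle uniformly in $i$. This proves (i).

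\medskip\noindent{\bf Step 3: Escape when the top blocks dominate.}
Now assume the hypotheses of (ii). Let $J=\{j:\bar\lambda_j=\bar\lambda\}$. Take $\eta$ so small that $w_j\bar\lambda_j<w_l\bar\lambda_l$ for all $j\notin J$ and $l\in J$. Then take $p\in(0,1)$ so small that $\E(\zeta_j/\zeta_l)^p\le1$ for these pairs and all $x$. For small $\eps$, define
\[
a(x)=\max_{l\in J}a_l(x),\qquad Z(x)=\sum_{j\notin J}\Big(\frac{a_j(x)}{a(x)}\Big)^p,\qquad
\mathcal R=\{x:\ a(x)>0,\ Z(x)<1,\ |x|<\eps\}.
\]
Let $x\in\mathcal R$. Then $N=a(x)=a_l(x)$ for some $l\in J$. On a success, \eqref{eq:key} and $\kappa=\gamma/30$ give
\[
a(\xi_1)\ge\zeta_lN(1-N^{\gamma/2}),\qquad
\frac{a_j(\xi_1)}{a(\xi_1)}\le\frac{\zeta_j}{\zeta_l}\,\frac{a_j(x)}{a(x)}+N^{\gamma/4}\quad(j\notin J).
\]
We have $\E\log\zeta_l\ge0$. By the Cauchy--Schwarz inequality, a failure contributes at most $C|x|^{c/2}$ to this mean. Hence there is $c_0>0$, independent of $\eps$, such that with $e(x)=|x|^{c_0}$,
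\begin{align}
\PP^x\{\xi_1=\dagger\}&\le e(x),\label{eq:a}\\
\E^xZ(\xi_1)&\le Z(x)+e(x),\label{eq:b}\\
\E^x[-\log a(\xi_1)]&\le-\log a(x)+e(x).\label{eq:c}
\end{align}

Next we show that these errors are summable along the chain. Let $\pi:\R^n\to\R^n/L$ be the quotient map, and take $f$ from Lemma \ref{lm:f} with $2q\le\min(c_0,p_0)$. Since $l\in J$, we have $V_{l-1}\supset L$. Therefore $|\pi x|\ge|x_l|\gtrsim|x|^{1+\theta/4}$. By \eqref{eq:suc} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:d}
\E^xf(\pi\xi_1)\ge\varrho f(\pi x)-C|\pi x|^q|x|^{c/2}-C|x|^{q(1+\theta/2)}\ge f(\pi x)+e(x).
\end{equation}

Let $T$ be the first $m$ with $\xi_m\notin\mathcal R$. Up to and including time $T$, either $\xi_m=\dagger$ or $|\xi_m|\le\eps^{1/2}$. So \eqref{eq:d} gives
\begin{equation}\label{eq:sum}
\E^x\sum_{m<T}e(\xi_m)\le C\eps^{q/2}.
\end{equation}
By \eqref{eq:c}, $-\log a(\xi_{m\wedge T})-\sum_{k<m\wedge T}e(\xi_k)$ is a supermartingale. By \eqref{eq:sum}, it is bounded below by an integrable variable, so it has a finite limit a.s. On $\{T=\infty\}$, however, \eqref{eq:sum} forces $\xi_m\to0$, and the supermartingale tends to $+\infty$. Thus $T<\infty$ a.s.

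By \eqref{eq:a}, \eqref{eq:b} and \eqref{eq:sum}, the probability that $\xi_T=\dagger$ or $Z(\xi_T)\ge1$ is at most $Z(x)+C\eps^{q/2}$. In the remaining case $|\xi_T|\ge\eps$. Consequently
\begin{equation}\label{eq:esc}
\PP_{x,1}\Big\{\sup_t|X(t)|\ge\eps\Big\}\ge1-Z(x)-C\eps^{q/2},\qquad x\in\mathcal R .
\end{equation}

\medskip\noindent{\bf Step 4: Entering $\mathcal R$.}
Fix $\gamma_0>0$ with $\bar\lambda_j\le\bar\lambda-\gamma_0$ for all $j\notin J$. Put $C_1=1+\E\log(1+\|g_1\|)$, and fix $\beta>0$ with
\[
(3C_1+\gamma_0)\beta<\theta/4,\qquad\bar\lambda\beta\le1/2 .
\]
These constants do not depend on $\eta$, so we may require $\eta<\gamma_0\beta/(4\ell)$.

Let $v\notin L$ be a unit vector and $Y_m=G_mg_0v$. The vectors $v$ and $g_0v$ generate the same invariant subspace $V$, and $\lambda(V)=\lambda$. Let $l$ be the largest index for which the image of $V$ in $\R^n/V_{l-1}$ has exponent $\lambda$. Its image in $\R^n/V_l$ has a smaller exponent, so $l\in J$ by (R1). Applying (R1) in these two quotients, we get a.s.
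\[
\log|(Y_m)_l|=\bar\lambda m+o(m),\qquad
\log|(Y_m)_j|\le\begin{cases}\bar\lambda m+o(m),&j<l,\\(\bar\lambda-\gamma_0)m+o(m),&j>l.\end{cases}
\]

Start $X$ at $(\delta v,i)$, and put $K=\log(1/\delta)$ and $m=\lfloor\beta K\rfloor$. With probability tending to one, $\prod_{k\le m}(1+\|g_k\|)\le e^{C_1m}$. On this event, $|\xi_k|\le\delta e^{C_1m}\le\delta^{1/2}$ for $k\le m$ until the first failure. So the probability of a failure in these cycles tends to zero. If there is none, then for small $\delta$,
\[
|\xi_m-\delta Y_m|\le(m+1)e^{C_1m}(\delta e^{C_1m})^{1+\theta/2}\le\delta^{1+\theta/4}\le\delta e^{-\gamma_0m}.
\]
Hence $\xi_m/\delta$ satisfies the same estimates as $Y_m$, in probability. It follows that
\[
\log\frac{a_j(\xi_m)}{a_l(\xi_m)}\le\begin{cases}-\eta K/2+o(K),&j<l,\\ \ell\eta K-\gamma_0\beta K/2+o(K),&j>l.\end{cases}
\]
Both bounds tend to $-\infty$. Thus $\xi_m\in\mathcal R$ with probability tending to one, and $Z(\xi_m)\to0$ in probability. The strong Markov property and \eqref{eq:esc} prove (ii) for small $\eps$. Enlarging $C$ gives it for all $\eps\in(0,1)$.
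\end{proof}

\section{Exceptional Linearized Systems}\label{sec:exc}

This section proves Theorem \ref{thm:main}(iii). Let $\lambda=0$ and let $E/L$ be neutral. Choose the inner product of $\R^n$ so that on $E\cap L^\perp\cong E/L$ it is the invariant one. Let $\pi$ now denote the orthogonal projection on $L^\perp$. Both perturbations below have the constant switching generator $Q$.

For the unstable one, add the drift $\min(|x|,1)^\theta x$ to \eqref{eq:lin}. A solution started in $E\setminus L$ stays in $E$ and satisfies $\frac d{dt}|\pi X|\ge\min(|\pi X|,1)^\theta|\pi X|$. So it leaves every ball.

The stable one rests on the following mechanism. A weak noise stores a power of the size of the other blocks in the neutral block. When a block falls far below the stored value, a strong damping of that block is still of high order in $|x|$. It can therefore be used to remove the block for good.

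Choose invariant subspaces
\[
\R^n=F_0\supset F_1\supset\dots\supset F_r=E\supset F_{r+1}=L
\]
with $F_{j-1}/F_j$ irreducible for $j\le r$. Let $\Phi_j$ be the flow on $F_{j-1}/F_j$, and $\Phi_\pi$ the flow on $\R^n/L$. Let $P_j$ be the orthogonal projection on $F_j^\perp$, so that $P_0=0$ and $P_{r+1}=\pi$. Call $j$ \emph{fluctuating} if $F_{j-1}/F_j$ has exponent zero and is not neutral. In that case $j\le r$.

By the Jordan--H\"older theorem, the numbers $s_U$ of Lemma \ref{lm:h}(b) take finitely many values. So we can fix $\Theta\ge\theta$ such that
\begin{equation}\label{eq:gen}
(1+\Theta)s_U\ne s_{U'}\quad\text{whenever }s_{U'}>0 .
\end{equation}
Put $M_0=(1+\theta)(3+\Theta)+1$, $M=(1+\Theta)M_0$ and $\Theta'=4(1+\Theta)(M+1)$. With the convention $0/0=0$, define
\[
\rho_j(x)=\frac{|P_jx|}{|\pi x|^{1+\Theta}}\quad(0\le j\le r),\qquad\rho_{r+1}(x)=\frac{|\pi x|}{|x|^{1+\Theta'}} .
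\]
Note that $0=\rho_0\le\rho_1\le\dots\le\rho_r$.

Let $\chi$ equal $1$ on $[0,1]$, equal $0$ on $[2,\infty)$, and be linear in between. Let $\psi(z)=|z|\min(|z|,1)^\theta$, let $\mathbf e\in E\cap L^\perp$ be a unit vector, and let $W_0$ be a further Brownian motion. Consider
\begin{equation}\label{eq:stab}
\begin{aligned}
dX={}&\Big[B_\alpha X-R\sum_{j=1}^r\chi(\rho_j(X))P_jX-R'\chi(\rho_{r+1}(X))\pi X\Big]dt\\
&+\sum_{k=1}^dD_{k,\alpha}X\,dW_k+\psi(P_rX)\,\mathbf e\,dW_0 .
\end{aligned}
\end{equation}
We call $\chi(\rho_j)$ the $j$th \emph{gate}. The map $(u,s)\mapsto\chi(|u|/s)u$ is Lipschitz on $\R^n\times[0,\infty)$ and bounded in norm by $2s$. Hence \eqref{eq:stab} is a $\theta$-perturbation.

For a fixed $j\le r$, let $\wdt X$ solve \eqref{eq:stab} with the gates $l<j$ replaced by $1$ and the gates $l\ge j$ by $0$. The next lemma is proved in the appendix.

\begin{lm}\label{lm:gate}
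Take $R'$ large, then $R$ large, and then $\eps_0$ small. The following hold for all initial data $(x,i)$ and all $1\le j\le r+1$.
\begin{itemize}
\item[(a)] For $0<s\le1$, the probability that $\rho_j(X)\ge s$ at some time before $|X|$ reaches $\eps_0$ is at most $\rho_j(x)/s$.
\item[(b)] There is a variable $\Xi\ge0$ with $\E\Xi\le C$ such that, as long as $\rho_{j-1}(X)$ has stayed below $1$,
\[
|P_jX(t)|\le\|\Phi_j(t)\|\,\big(|P_jx|+\Xi|P_{j-1}x|\big).
\]
For $\wdt X$, such a bound holds for all $t$.
\item[(c)] There are constants $p,a_0,T_1>0$ with the following properties. If $\varsigma_0$ is the first multiple of $T_1$ at which $|\pi X|>a_0|X|$, then $\E\sup_{t\le\varsigma_0}|X(t)|^p\le C|x|^p$. If $T\ge1$ and $\varsigma\le T$ is a stopping time with $|\pi\wdt X|\le s$ on $[0,\varsigma]$, then $\E\sup_{t\le\varsigma}|\wdt X(t)|^p\le CT(|x|^p+s^p)$.
\end{itemize}
\end{lm}

\begin{proof}[Proof that \eqref{eq:stab} is stable in probability]
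We prove the following statement by downward induction on $j=r+1,\dots,0$.
\begin{itemize}
\item[$(H_j)$] There are $\delta_j,c_j,m_j\in(0,1)$ such that $\PP_{x,i}\{\sup_t|X(t)|\le|x|^{m_j}\}\ge c_j$ for all $i$ and all sufficiently small $x$ with $\rho_j(x)\le\delta_j$.
\end{itemize}
Since $\rho_0=0$, the statement $(H_0)$ applies to every small $x$, and this suffices. Indeed, from a small radius $s$ the process reaches the radius $s^{m_0/2}$ with probability at most $1-c_0$. Apply the strong Markov property on the spheres of radii $|x|^{(m_0/2)^k}$. The number of these spheres inside a given small ball tends to infinity as $x\to0$.

Below, \emph{with high probability} means with probability tending to one as $x\to0$, uniformly over the initial data under consideration.

\medskip\noindent{\bf Step 1: Proof of $(H_{r+1})$.}
Let $\rho_{r+1}(x)\le1/4$. By Lemma \ref{lm:gate}(a), with probability at least $3/4$ we have $|\pi X|\le|X|^{1+\Theta'}\le a_0|X|$ until $|X|$ reaches $\eps_0$. On that event, $\varsigma_0$ does not precede this exit time. By Lemma \ref{lm:gate}(c), $|X|\le|x|^{1/2}$ up to $\varsigma_0$ with high probability. On the intersection of the two events both times are infinite, and $(H_{r+1})$ follows.

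From now on assume $(H_j)$ for some $1\le j\le r+1$. We prove $(H_{j-1})$.

\medskip\noindent{\bf Step 2: The case where $j$ is not fluctuating.}
The block is neutral or has a negative exponent. So $\sup_t\|\Phi_j(t)\|$ is finite a.s., and by \eqref{eq:mom} it is tight uniformly in $i$. Let $\rho_{j-1}(x)\le1/4$. By Lemma \ref{lm:gate}(a) and (b), with probability at least $1/2$ we have $|P_jX|\le|x|^{1/2}$ until $|X|$ reaches $\eps_0$.

Put $m=1/(4(1+\Theta)(1+\Theta'))$. On the event above, either $|X|$ never reaches $|x|^m$, or at the hitting time one of the following holds:
\[
\rho_{r+1}\le\delta_{r+1},\qquad\text{or}\qquad j\le r\ \text{ and }\ \rho_j\le\delta_j .
\]
To see this when $j=r+1$, note that $\rho_{r+1}\le|x|^{1/4}$ at that time. When $j\le r$ and $\rho_{r+1}>\delta_{r+1}$, we have $|\pi X|^{1+\Theta}\gtrsim|x|^{1/4}$, and so $\rho_j\lesssim|x|^{1/4}$. Now $(H_{j-1})$ follows from $(H_{r+1})$, $(H_j)$ and the strong Markov property.

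In the remaining steps $j$ is fluctuating. We write $g^{(j)}$ for the map induced by $g$ on $F_{j-1}/F_j$, and $s_j>0$ for the constant of Lemma \ref{lm:h}(b).

\medskip\noindent{\bf Step 3: Passing through the gate.}
We first show that
\begin{equation}\label{eq:inf}
\inf_{g\in\Gamma}\frac{\|g^{(j)}\|}{|gv|^{1+\Theta}}=0\qquad\text{for every nonzero }v\in\R^n/L .
\end{equation}
Suppose instead that $|gv|^{1+\Theta}\le C\|g^{(j)}\|$ on $\Gamma$. The same bound then holds, with another constant, for each vector $g'v$ with $g'\in\Gamma$. Take a minimal nonzero invariant subspace $U$ of $\spn\Gamma v$. We obtain $\|g|_U\|^{1+\Theta}\le C\|g^{(j)}\|$ on $\Gamma$. By the maximality of $L$ and (R1), $\lambda(U)=0$. Taking $g=G_m$ and using Lemma \ref{lm:h}(b), we find that $N(0,(1+\Theta)^2s_U^2)$ is stochastically smaller than $N(0,s_j^2)$. The two laws have the same mean, so they coincide. This contradicts \eqref{eq:gen}.

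Every open subset of $GL(n)$ that meets $\Gamma$ is hit by some $G_m$ with positive probability. Combine this with \eqref{eq:inf}, compactness of the unit sphere, and \eqref{eq:mom} for the initial cycle. We get $T_0,c'>0$ such that, for all $i$ and all unit $v\in\R^n/L$,
\begin{equation}\label{eq:ctl}
\PP_i\Big\{\|\Phi_j(t)\|\le\tfrac16\delta_j|\Phi_\pi(t)v|^{1+\Theta}\text{ for some }t\le T_0\Big\}\ge2c' .
\end{equation}

Now suppose that
\begin{equation}\label{eq:edge}
|x|\le\delta',\qquad\rho_{j-1}(x)\le\delta',\qquad\rho_j(x)\le2,\qquad\rho_{r+1}(x)\ge1/\delta' .
\end{equation}
As $\delta'\to0$, the following hold on $[0,T_0]$ with probability tending to one, uniformly in $(x,i)$.
\begin{itemize}
\item $|X|\le|x|^{1/2}$ and $\rho_{r+1}(X)>2$, because $\log|X|$ and $\log\rho_{r+1}(X)$ have bounded drift and diffusion coefficients.
\item $|P_jX(t)|\le3\|\Phi_j(t)\|\,|\pi x|^{1+\Theta}$, by Lemma \ref{lm:gate}(a) and (b).
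\item $|\pi X(t)|^{1+\Theta}\ge\frac12|\Phi_\pi(t)\pi x|^{1+\Theta}$. Indeed, while the last gate is $0$, the nonlinear terms in the equation for $\pi X$ are $O(|\pi X|^{1+\theta})$. By Gronwall's inequality, $\pi X-\Phi_\pi\pi x=o(|\pi x|)$ in probability.
\end{itemize}
Apply \eqref{eq:ctl} with $v=\pi x/|\pi x|$. We can then fix $\delta'\in(0,1)$ with the following property. From any point satisfying \eqref{eq:edge}, with probability at least $c'$, the process reaches $\{\rho_j\le\delta_j\}$ before $|X|$ exceeds $|x|^{1/2}$.

\medskip\noindent{\bf Step 4: Reaching the gate.}
We show that there are $\delta''\in(0,\delta')$ and $c''>0$ with the following property. If $x$ is small, $|\pi x|>a_0|x|$ and $\rho_{j-1}(x)\le\delta''$, then with probability at least $c''$ the process reaches the set \eqref{eq:edge} before $|X|$ exceeds $|x|^{1/(4+4\Theta)}$.

If $\rho_j(x)\le2$, then $x$ already satisfies \eqref{eq:edge}. Otherwise put $K=\log(1/|x|)$, and note that $|P_jx|\ge e^{-(2+\Theta)K}$. Consider the event
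\[
\mathcal E=\Big\{\text{for some }t\le K^3,\quad\|\Phi_j(t)\|\le e^{-MK}\ \text{ and }\ \sup_{u\le t}\|\Phi_j(u)\|\le e^{K/4}\Big\}.
\]
We claim that $\PP_i(\mathcal E)\ge3c''$ for some $c''>0$, all $i$ and all large $K$.

Take a block of $m_*=\lfloor\beta K^2\rfloor$ cycles, with $\beta$ small. The processes $h(G_m^{(j)}u)$ of Lemma \ref{lm:h}(a) are martingales with increments bounded in $L^2$. Doob's inequality, applied to a basis of vectors $u$, shows that $\max_{m\le m_*}\|G_m^{(j)}\|\le e^{K/8}$ with probability at least $7/8$. By Lemma \ref{lm:h}(b), $\|G_{m_*}^{(j)}\|\le e^{-c_*K}$ with probability at least $1/4$, where $c_*=s_j\sqrt\beta/2$. With probability bounded below, both bounds hold in each of $\lceil(M+1)/c_*\rceil$ consecutive independent blocks. By \eqref{eq:mom}, with high probability the initial cycle and these $O(K^2)$ cycles all have length at most $\sqrt K$ and $\Upsilon\le e^{K/16}$. This proves the claim.

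We now work with $\wdt X$. The process $P_r\wdt X$ solves a linear equation that does not involve $W_0$. It is therefore measurable with respect to the $\sigma$-field $\mathcal H$ generated by $\alpha,W_1,\dots,W_d$. So is
\[
\varsigma=K^3\wedge\inf\{t:|P_j\wdt X(t)|\le e^{-MK}\}.
\]
By Lemma \ref{lm:gate}(b), on $\mathcal E$ and outside an event of vanishing probability,
\begin{equation}\label{eq:fall}
|P_j\wdt X(\varsigma)|=e^{-MK},\qquad e^{-MK}\le|P_j\wdt X|\le e^{-K/2}\ \text{ on }[0,\varsigma].
\end{equation}
With high probability, $|P_j\wdt X|\ge e^{-(3+\Theta)K}$ on $[0,1]$. In that case $\varsigma\ge1$ and
\[
\int_0^\varsigma\psi(P_r\wdt X)^2\,dt\ge e^{-2(M_0-1)K}.
\]

Let $y=(\pi-P_r)\wdt X$ be the neutral component. By variation of constants,
\[
y(t)=\bar y(t)+\Phi_{r+1}(t)\int_0^t\Phi_{r+1}(u)^{-1}\mathbf e\,\psi(P_r\wdt X(u))\,dW_0(u),
\]
where $\bar y$ is $\mathcal H$-measurable and $\Phi_{r+1}$ is orthogonal. Given $\mathcal H$, the vector $y(\varsigma)$ is Gaussian, and its covariance has trace $\int_0^\varsigma\psi(P_r\wdt X)^2dt$. Hence $|\pi\wdt X(\varsigma)|\ge|y(\varsigma)|\ge e^{-M_0K}$ with high probability. Together with \eqref{eq:fall}, this gives $\rho_j(\wdt X(\varsigma))\le1$.

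Let $\varsigma_1\le\varsigma$ be the first time at which $\rho_j(\wdt X)=2$. On $[0,\varsigma_1]$, \eqref{eq:fall} yields
\[
e^{-MK}\le|\pi\wdt X|\le s:=e^{-K/(2+2\Theta)} .
\]
Apply Lemma \ref{lm:gate}(c) with $T=K^3$, stopping also when $|\pi\wdt X|$ exceeds $s$. Outside an event of vanishing probability, it gives $|\wdt X|\le s^{1/2}$ on $[0,\varsigma_1]$. By the choice of $\Theta'$, we then have $\rho_{r+1}(\wdt X)\ge e^K$ on this interval. So all the gates $l\ge j$, evaluated along $\wdt X$, vanish up to $\varsigma_1$.

Finally, take $\delta''=c''\delta'$. By Lemma \ref{lm:gate}(a), outside an event of probability at most $c''$, $\rho_{j-1}(X)$ stays below $\delta'$ until $|X|$ reaches $\eps_0$. Then the gates $l<j$ equal $1$, and pathwise uniqueness gives $X=\wdt X$ on $[0,\varsigma_1]$. Thus $X(\varsigma_1)$ satisfies \eqref{eq:edge} with probability at least $2c''-o(1)$, as required.

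\medskip\noindent{\bf Step 5: Conclusion.}
Let $\rho_{j-1}(x)\le\delta''/4$. By Lemma \ref{lm:gate}(a) and (c), with probability at least $1/2$ we have $|X|\le|x|^{1/2}$ and $\rho_{j-1}(X)\le\delta''$ up to time $\varsigma_0$. If $\varsigma_0=\infty$, the process stays in this ball forever. Otherwise apply Step 4, Step 3 and $(H_j)$ in turn, using the strong Markov property. This proves $(H_{j-1})$ and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Examples}\label{sec:exa}

\begin{exam}
Let $\M=\{1,2\}$ with equal switching rates, let $d=0$, and put $a_1=1$, $a_2=-1$. Consider three planar systems:
\[
\text{(I)}\ \begin{cases}\dot y=0\\ \dot z=a_\alpha z\end{cases}\qquad
\text{(II)}\ \begin{cases}\dot y=0\\ \dot z=y+a_\alpha z\end{cases}\qquad
\text{(III)}\ \begin{cases}\dot y=z\\ \dot z=a_\alpha z.\end{cases}
\]
They have the same diagonal blocks, and all their Lyapunov exponents vanish. Each is unstable, because $\int_0^ta_{\alpha(s)}ds$ is unbounded above.

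In (I) and (III) the $y$-axis is invariant and neutral. These systems can therefore be stabilized by terms of arbitrarily high order. In (II) the only invariant line is the $z$-axis, which is not neutral. So no $\theta$-perturbation of (II) is stable, although its matrices are the transposes of those of (III).
\end{exam}

\begin{exam}
Consider the switched epidemic model of \cite{BS} on $[0,1]^n$,
\[
\dot x=\big(H_\alpha-\operatorname{diag}(r_\alpha)\big)x-\operatorname{diag}(x)H_\alpha x .
\]
Here the contact matrices $H_i$ are nonnegative and irreducible, and the recovery rates $r_i$ are positive. Suppose that $H_i-\operatorname{diag}(r_i)$ is a stable matrix for at least one $i$. By Corollary \ref{cor}, applied after modifying the field outside the cube, the disease-free state is stable exactly when $\lambda<0$.

Since $\Phi(t)$ has nonnegative entries, vectors with positive entries lie outside $L$. So at $\lambda=0$ an arbitrarily small infection in such a direction reaches size $\eps$ with limiting probability at least $1-C\eps^c$. This happens even though the infection vanishes in time average \cite{NS}.
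\end{exam}

\begin{exam}
The remainder cannot be merely $o(|x|)$ in Theorem \ref{thm:main}(ii). Near the origin of $\R$, let
\[
dX=\Big(\frac12+\frac1{\log|X|}\Big)X\,dt+X\,dW .
\]
The linearization has $\lambda=0$ and is not exceptional. However, $-\log|X|$ is a three-dimensional Bessel process. Hence $\PP_x\{\sup_t|X(t)|\ge\eps\}=\log\eps/\log|x|$ for small $\eps$ and $|x|<\eps$, and the origin is stable.
\end{exam}

\section{Further Remarks}\label{sec:rem}

Theorem \ref{thm:main} closes the gap left in \cite[Proposition 4.1]{NY} for remainders of power order. It replaces the two eigenvalue tests by a necessary and sufficient condition, and identifies exactly the linearizations for which no such condition can exist.

Two questions remain. First, the stabilizing system \eqref{eq:stab} is locally Lipschitz, which is the regularity assumed in \cite{NY}, and it uses one further Brownian motion. Parts (i) and (ii) cover smooth perturbations as a special case. We do not know which exceptional systems can be stabilized by smooth terms.

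Second, strong ergodicity enters through the uniform exponential moments in \eqref{eq:mom}. We have not treated chains that are only ergodic. For such chains the errors in Step 3 of Section \ref{sec:sta} would no longer be powers of $|x|$, and the answer may depend on the tails of the return times.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lm:sg}]
Given the chain and the clock, $g_1$ is a product of independent solutions of Stratonovich equations with constant coefficients. By the support theorem \cite{SV}, the support of a factor in regime $i$ is the closure of the products, with the prescribed total time, of the matrices
\[
\exp\Big\{t\Big(A_i+\sum_ku_kD_{k,i}\Big)\Big\},\qquad t\ge0,\ u\in\R^d .
\]
Each of these matrices lies in the support of $\mu$. Indeed, the chain can go from $1$ to $i$ and back with all other holding times arbitrarily short, and the clock can ring just after its return. So $\Gamma$ is the closed semigroup generated by these matrices. It is connected, and it contains $e^{tA_i}$ for $t\ge0$ and $e^{tD_{k,i}}$ for $t\in\R$. The claims about invariant subspaces and inner products follow.

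If $\Gamma$ preserves a finite union of subspaces, it permutes those of largest dimension. By connectedness, it fixes each of them. This gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:h}]
(a) The integral formula for $h$ is the device of \cite{BQ1}. To reduce to (R2) we use the standard minimal rank argument for matrix semigroups; compare \cite{OR,BQ2}.

Let $\mathcal S$ be the closure of $\R\Gamma$ in $\operatorname{End}(U)$. Take a nonzero $\Pi\in\mathcal S$ of minimal rank, with range $H$. Let $\mathcal S_H$ be the closure in $\operatorname{End}(H)$ of the restrictions of those elements of $\mathcal S$ whose range lies in $H$. If $T\in\mathcal S_H$, then $T\Pi\in\mathcal S$, so $T$ is zero or invertible. By compactness, $\|T\|^{\dim H}\le C|\det T|$ on $\mathcal S_H$. The elements with $|\det T|=1$ therefore form a compact subsemigroup of $GL(H)$, which is a group. So there is a Euclidean norm $|\cdot|_H$ for which every $T\in\mathcal S_H$ is a multiple of an isometry.

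Let $q_0(u)=|\Pi u|_H^2$, and let $\mathcal Q$ be the span of the quadratic forms $q_0\circ g$, $g\in\Gamma$. Since $\Pi g|_H\in\mathcal S_H$, the form $q_0\circ g\circ\Pi$ is a multiple of $q_0$. By irreducibility it is nonzero for some $g$. Thus $q\mapsto q\circ\Pi$ is an operator of rank one on $\mathcal Q$, with range $\R q_0$. It is a limit of multiples of the operators $q\mapsto q\circ g$.

In characteristic zero, tensor products of semisimple representations of a group are semisimple \cite{Ch}. So $\mathcal Q$ is a direct sum of irreducible subspaces. The rank one operator preserves each summand and is nonzero on one of them. That summand contains $q_0$, and so equals $\mathcal Q$. By Lemma \ref{lm:sg}, (R2) applies to $\mathcal Q$. Let $\varpi$ be the stationary measure, and define
\[
h(u)=\frac12\int\log\frac{|q(u)|}{\|q\|}\,d\varpi(q).
\]

By irreducibility and compactness, the functionals $q\mapsto q(u)$ with $|u|=1$ have norms bounded below. So $\int(\|q\|/|q(u)|)^td\varpi\le C$ on the unit sphere, and we may take $t\le1$. The inequality $|\log a-\log b|\le t^{-1}|a-b|^t(a^{-t}+b^{-t})$ shows that $h$ is $t$-H\"older there.

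Stationarity gives $\E h(g_1u)=h(u)+c_U$, where $c_U=\frac12\E\int\log(\|q\circ g_1\|/\|q\|)\,d\varpi$. Hence $\E\log|G_mu|=mc_U+O(1)$, uniformly over unit vectors $u$. The average of $\log|G_mu|$ over the sphere is $\log\|G_m|_U\|+O(1)$. Therefore $c_U=\bar\lambda(U)$.

(b) If the image of $\Gamma$ in $PGL(U)$ is unbounded, then $U$ is not neutral and (R3) applies. Otherwise, for a suitable inner product, each $g\in\Gamma$ acts as a number $c(g)>0$ times an isometry. Then $\log\|G_m|_U\|=\sum_{k\le m}\log c(g_k)+O(1)$, and the classical central limit theorem applies. The variance vanishes exactly when $c\equiv1$, that is, when $U$ is neutral.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:f}]
For $u\in\R^n/L$, put $\phi_m(u)=\E|G_mu|^q$. The set of $u$ with $\sum_{m\ge1}m^{-2}\phi_m(u)<\infty$ is a subspace. It is invariant, because $\E\phi_m(g_1u)=\phi_{m+1}(u)$.

Suppose this subspace is nonzero, and let $U$ be a minimal nonzero invariant subspace of it. Then $\sum m^{-2}\E\|G_m|_U\|^q<\infty$. By the maximality of $L$ and (R1), $\lambda(U)=\lambda$. If $\lambda>0$, the expectations grow exponentially. If $\lambda=0$, then $U$ is not neutral, and Lemma \ref{lm:h}(b) shows that they are at least $ce^{q\sqrt m}$. Both cases are impossible.

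Hence $\sup_m\phi_m(u)=\infty$ for every $u\neq0$. By compactness there is $m_*$ with $\max_{1\le m\le m_*}\phi_m(u)\ge2|u|^q$ for all $u$. Put $\varrho=2^{1/m_*}$ and $f=\max_{0\le m<m_*}\varrho^{-m}\phi_m$. Then
\[
\E f(g_1u)\ge\varrho\max_{1\le m\le m_*}\varrho^{-m}\phi_m(u)\ge\varrho f(u).
\]
The other two properties follow from $q\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:cpl}]
Use the same Brownian motions, the same clock, and the basic coupling of the switching parts, as in the appendix of \cite{NY}. While $\alpha=\hat\alpha$, they separate at rate $\sum_{j\neq\alpha}|q_{\alpha j}(X)-q_{\alpha j}|$.

Put $s=|x|^{1-\theta/8}$ and $T=\beta\log(1/|x|)$. Let $\varsigma$ be the first time at which $\alpha\ne\hat\alpha$ or $|X|\ge s$. The probability that $\varsigma\le T$ because of a separation is at most $K_0Ts^\theta$. By Gronwall's inequality,
\[
\E\sup_{t\le T\wedge\varsigma}|X(t)-\Phi(t)x|^2\le Ce^{CT}s^{2+2\theta}\le Ce^{CT}|x|^{2+3\theta/2}.
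\]
For $\beta$ small, the supremum of $|X-\Phi x|$ thus exceeds $|x|^{1+\theta/2}$ with probability at most $C|x|^{\theta/4}$. By \eqref{eq:mom}, the events $\{\tau_0>T\}$ and $\{\Upsilon>|x|^{-\kappa}\}$ have probability at most $|x|^c$. Outside these four events, $|X|\le2|x|^{1-\kappa}<s$ on $[0,\tau_0\wedge\varsigma]$. So $\varsigma>\tau_0$, and \eqref{eq:suc} holds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:gate}]
Each $P_jX$ solves a linear equation with bounded adapted coefficients. So it vanishes either always or never, and we may ignore the first case in (a).

(a) Here $C$ does not depend on $R$ or $R'$. The processes $\log|P_jX|$ and $\log|X|$ have diffusion coefficients bounded by $C$. Since $\langle P_jx,P_lx\rangle\ge0$, no gate increases $|P_jX|$. While $\rho_j\le1$, the drift of $\log|P_jX|$ is therefore at most $C-R$ if $j\le r$, and at most $C-R'$ if $j=r+1$.

Each of the first $r$ gate terms has norm at most $2R|\pi x|^{1+\Theta}$. The last has norm at most $R'\min(|\pi x|,2|x|^{1+\Theta'})$. In a ball whose radius $\eps_0$ depends on $R$ and $R'$, the drift of $\log|X|$ is thus at least $-C$, and that of $\log|\pi X|$ is at least $-C-R'$. For $R'$ and then $R$ large, It\^o's formula shows that $\rho_j(X)$ is a supermartingale until it reaches $1$ or $|X|$ reaches $\eps_0$. The maximal inequality gives (a).

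(b) Write $z=P_{j-1}X$ and $u=(P_j-P_{j-1})X$. Work up to the first time at which $\rho_{j-1}(X)\ge1$, so that the gates $l<j$ equal $1$. The gates $l\ge j$ act on both $z$ and $u$ as the same scalar damping, at some rate $\omega(t)\ge0$. Multiplication by $\varphi(t)=\exp\int_0^t\omega$ removes this damping.

The equation for $\varphi z$ contains the drift $-R\varphi z$. For $R$ large, It\^o's formula shows that $e^t\|\Phi_j(t)^{-1}\|_{HS}^2|\varphi z(t)|^2$ is a nonnegative supermartingale, where $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. It follows that
\[
\E\sup_t\|\Phi_j(t)^{-1}\|\,|\varphi z(t)|\le C|z(0)| .
\]

The process $\varphi u$ solves the equation of $\Phi_j$, with additional drift and noise coefficients bounded by $C|\varphi z|$. For $j=r+1$ these include the $W_0$ term. Variation of constants gives $\varphi u(t)=\Phi_j(t)(u(0)+I(t))$. Here $I$ is a sum of Lebesgue and It\^o integrals whose integrands have second moments at most $Ce^{-t}|z(0)|^2$. So $\E\sup_t|I(t)|\le C|z(0)|$.

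Since $\varphi\ge1$ and $|z|\le\|\Phi_j\|\,\|\Phi_j^{-1}\|\,|z|$, this proves (b). For $\wdt X$ the argument is the same, without stopping.

(c) By \eqref{eq:mom}, $t^{-1}\log\|\Phi_L(t)\|\to\lambda(L)<0$ in probability, uniformly in $i$. These variables are bounded in $L^2$ for $t\ge1$. So $\sup_i\E_i\log\|\Phi_L(t)\|<0$ for some $t$, and then $\sup_i\E_i\|\Phi_L(t)\|^p<1$ for a small $p\in(0,1)$. By submultiplicativity, some multiple $T_1$ of $t$ satisfies $\sup_i\E_i\|\Phi_L(T_1)\|^p\le1/4$. If $L=\{0\}$, any $T_1$ will do.

All the added terms in \eqref{eq:stab} are bounded by $C|\pi X|$. The difference $X(t)-\Phi(t)(x-\pi x)$ starts at $\pi x$ and has the same projection under $\pi$ as $X(t)$. So Gronwall's inequality bounds its second moment at time $T_1$ by $C|\pi x|^2$. Therefore
\[
\E_{x,i}|X(T_1)|^p\le\tfrac14|x|^p+C_2|\pi x|^p,\qquad\E_{x,i}\sup_{t\le T_1}|X(t)|^p\le C|x|^p,
\]
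and the same bounds hold for $\wdt X$.

Choose $a_0$ with $C_2a_0^p\le1/4$. Then $\E[|X(mT_1)|^p;\,mT_1\le\varsigma_0]\le2^{-m}|x|^p$, and summing over $m$ gives the first assertion. Similarly, $\E[|\wdt X(mT_1)|^p;\,mT_1\le\varsigma]\le|x|^p+2C_2s^p$. Summing over $m\le T/T_1$ gives the second.
\end{proof}

\end{document}
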